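\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Vortex thinning by the maximum principle]{Enstrophy dissipation by vortex thinning:\\ a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong and Yoneda constructed vorticities, bounded in $H^1(\T^2)$, for which the enstrophy dissipation of the two-dimensional Navier--Stokes equations vanishes strictly more slowly than the viscosity. We give a short self-contained proof, for the same data and with an explicit logarithmic rate. It applies one explicit barrier directly to the viscous equation. It uses no Euler solution, no flow map, no induction over scales and no inviscid limit.
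\end{abstract}

\maketitle

\section{Introduction}

On $\T^2=(\R/2\mathbb Z)^2$ consider the Navier--Stokes equations in vorticity form,
\begin{equation}\label{NS}
\cL\omega:=\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=0,\qquad
u=(\partial_2\psi,-\partial_1\psi),\qquad -\Delta\psi=\omega .
\end{equation}
A function is \emph{odd-odd} if it is odd in $x_1$ and in $x_2$. A continuous odd-odd function on $\T^2$ is determined by its values on $Q=[0,1]^2$, and it vanishes on $\partial Q$.

We recall the data of Jeong and Yoneda \cite{JY}. Let $0\le\phi\le1$ be a smooth radial function, supported in $B(0,\frac14)$ and equal to $1$ on $B(0,\frac18)$. The \emph{bubble} $\phi_k$ is the odd-odd function equal to $\phi(2^kx-(1,1))$ on $Q$. Fix $\ell_0\ge10$ and $0<\epsilon<\frac14$, and put
\begin{equation}\label{data}
\omega_{0,n}=\tilde\omega_0+\sum_{k=\ell_0}^n a_k\phi_k+\phi_{2n},\qquad a_k=k^{-1/2-\epsilon}.
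\end{equation}
Here $\tilde\omega_0$ is a fixed smooth odd-odd cutoff. On $Q$ it takes values in $[0,1]$ and vanishes outside $[2^{2-\ell_0},1-2^{2-\ell_0}]^2$.\footnote{In \cite{JY}, $\ell_0$ is large and $\tilde\omega_0=1$ on a slightly smaller square. We need neither condition. The bounds $0\le\tilde\omega_0\le1$ are used tacitly in \cite{JY}; Remark \ref{rem:sign} shows that they can be dropped as well.} The summands have disjoint supports, $\|\nabla\phi_k\|_{L^2}$ is independent of $k$, and $\sum a_k^2<\infty$. So the data are bounded in $H^1$.

\begin{theorem}\label{thm:JY}
Let $\omega_n$ solve \eqref{NS} with initial datum \eqref{data} and viscosity $\nu_n=64^{-n}$. Let $\varphi(\nu)=(\log\frac1\nu)^{-1/20}$. Then for every $T>0$,
\[
\lim_{n\to\infty}\ \varphi(\nu_n)\,\frac1T\int_0^T\!\!\int_{\T^2}|\nabla\omega_n|^2\,dx\,dt=\infty .
\]
\end{theorem}

\subsection*{Previous results}
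The main theorem of \cite{JY} states that the lower limit of this quantity is $\gtrsim1$, for some sequence $\nu_n\to0$ and some continuous $\varphi$ with $\varphi(0+)=0$. A remark there adds that one can take $\varphi(\nu)=(\log\frac1\nu)^{-c_0}$ with an unspecified absolute constant $c_0>0$. Theorem \ref{thm:JY} contains both statements. (The result is quoted in \cite{MPY} with the exponent $\frac12$. The argument of \cite{JY} does not specify this value, and we do not claim it.)

The proof in \cite{JY}, the only one we know, has four parts.
\begin{enumerate}
\item It quotes the Key Lemma of Kiselev and \v Sver\'ak \cite{KS,Z} and Yudovich's estimate for the Euler flow map.
\item An induction over scales shows that each bubble keeps its shape for a time depending on its scale. This gives a large Lagrangian deformation at the origin.
\item A H\"older estimate for $\nabla u$ transfers this deformation to the smallest bubble.
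\item High Sobolev bounds and three successive inviscid limit estimates transfer the conclusion from Euler to Navier--Stokes.
\end{enumerate}
The underlying mechanism is the critical norm inflation for the Euler equations found by Bourgain and Li \cite{BL}. Simpler proofs of critical ill-posedness were given by Elgindi and Jeong \cite{EJ} and, for axisymmetric flows, by Jeong and Kim \cite{JK}; see \cite{BC,SK} for recent developments. These works concern the inviscid equation and other data.

\subsection*{What is new}
The main contribution is the proof. It removes parts (2)--(4), and it replaces part (1) by a lemma proved below from heat kernel bounds. It yields the following general estimate. Write $D=B((1,1),\frac18)$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{thm:main}
Let $N\ge4$, let $b_4,\dots,b_N\ge0$, and suppose $S=\sum_{k=4}^N b_k>0$. Let $\omega_0$ be smooth and odd-odd, with
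\[
0\le\omega_0\le1\ \text{ on }Q,\qquad \omega_0\ge b_k\ \text{ on }2^{-k}D\quad(4\le k\le N).
\]
If $0<\nu\le8^{-N}$, there is a time $\tau\le CS^{-1/5}$ such that the solution of \eqref{NS} satisfies
\[
\int_0^\tau\|\nabla\omega(t)\|_{L^2}^2\,dt\ge c\,b_N^2\,S^{1/5}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:JY}]
Take $N=2n$, so that $\nu_n=8^{-N}$. Let $b_N=1$, $b_k=a_k$ for $\ell_0\le k\le n$, and $b_k=0$ otherwise. For large $n$ we have $S\ge cn^{1/2-\epsilon}$, and hence $\tau\le T$. The quantity in Theorem \ref{thm:JY} is then at least $cT^{-1}n^{-1/20}n^{1/10-\epsilon/5}$. This tends to infinity because $\epsilon<\frac14$.
\end{proof}

Theorem \ref{thm:main} also gives the conclusion of Theorem \ref{thm:JY} for a single $H^1$ datum and along all $\nu\to0$ (Corollary \ref{cor}).

The idea is to move a bump function by the linear hyperbolic flow that the true solution generates at scale $2^{-k}$. After a small function of time is subtracted, this bump is a subsolution, even when it has become very thin. So we never have to show that a bubble keeps its shape, and viscosity contributes only one bounded error term.

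Several ingredients have precedents. Lemma \ref{lem} is a variant of the Key Lemma of \cite{KS}, with a logarithmic error as in Zlato\v s \cite{Z}. Approximating the flow at each scale by a linear one is a familiar device; see \cite{KT,SK}. The lower bound for the strain by the inverse fourth power of the deformation, in Step 2, goes back to \cite{BL}. Step 3 is an elementary Hardy-type inequality, in the spirit of \cite{EJ,JK}.

We use two textbook facts without proof. First, smooth mean-zero data give a unique global smooth solution of \eqref{NS}. By uniqueness, odd-odd symmetry is preserved. Second, we use the weak maximum principle: if $f$ is smooth, $\cL f\ge0$ on $[0,\tau]\times Q$, and $f\ge0$ at $t=0$ and on $\partial Q$, then $f\ge0$ on $[0,\tau]\times Q$.

\section{The velocity near the origin}

In this section time is fixed, and $\omega$ is smooth and odd-odd with $|\omega|\le1$. Let $G_s(y)=(4\pi s)^{-1}e^{-|y|^2/4s}$ be the heat kernel of $\R^2$. Define the \emph{strain at scale} $r\in(0,1]$ by
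\[
\lambda(r)=\int_{r^2}^1g(s)\,ds,\qquad
g(s)=\int_{[-1,1]^2}(\partial_1\partial_2G_s)\,\omega\,dy=\int_Q\frac{y_1y_2}{4\pi s^3}\,e^{-|y|^2/4s}\,\omega(y)\,dy .
\]
Since $\int_0^\infty \rho\, e^{-\rho^2/4s}d\rho=2s$, we have $|g(s)|\le1/(\pi s)$. If $\omega\ge0$ on $Q$, then $g\ge0$, so $\lambda$ is nonincreasing, and
\begin{equation}\label{strain}
c\int_{Q\cap\{r\le|y|\le1/2\}}\frac{y_1y_2}{|y|^4}\,\omega(y)\,dy\ \le\ \lambda(r)\ \le\ \log\frac1r .
\end{equation}
For the lower bound, exchange the two integrals and keep only $|y|^2\le s\le2|y|^2$.

\begin{lemma}\label{lem}
If $x_1,x_2,r\in[\alpha,\beta]\subset(0,1]$, then
\[
\Big|\frac{u_1(x)}{x_1}-\lambda(r)\Big|+\Big|\frac{u_2(x)}{x_2}+\lambda(r)\Big|\le C\Big(1+\log\frac\beta\alpha\Big).
\]
\end{lemma}

\begin{proof}
Regard $\omega$ as a periodic function on $\R^2$ and put $h_s=G_s*\omega$. Then $h_s$ is odd-odd, and $|\nabla^jh_s|\le\|\nabla^jG_s\|_{L^1}\le Cs^{-j/2}$ for $j\le3$. Since $\omega$ has mean zero, Fourier series give $\psi=\int_0^\infty h_s\,ds$, and $|\nabla^2h_s|\le Ce^{-s}$ for $s\ge1$. Also
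\[
|\partial_1\partial_2h_s(0)-g(s)|\le\int_{|y|\ge1}|\partial_1\partial_2G_s|\,dy\le\int_{\R^2}|y|^2|\partial_1\partial_2G_s|\,dy=C .
\]
Now $u_1(x)/x_1=\int_0^\infty q(s)\,ds$, where $q(s)=\partial_2h_s(x)/x_1$. Since $\partial_2h_s(0,x_2)=0$, the mean value theorem gives $q(s)=\partial_1\partial_2h_s(\xi)$ for some $\xi=\xi(s)$ with $|\xi|\le|x|\le2\beta$. Therefore
\begin{align*}
|q|&\le C\alpha^{-1}s^{-1/2}&&\text{on }(0,\alpha^2), &
|q|+|g|&\le C/s&&\text{on }(\alpha^2,\beta^2),\\
|q-g|&\le C\beta s^{-3/2}+C&&\text{on }(\beta^2,1), &
|q|&\le Ce^{-s}&&\text{on }(1,\infty).
\end{align*}
The bound on $(\alpha^2,\beta^2)$ integrates to $C\log(\beta/\alpha)$, and the other three integrate to at most $C$. As $\alpha^2\le r^2\le\beta^2$, this proves the estimate for $u_1$. The same argument applies to $-u_2(x)/x_2=\int_0^\infty\partial_1h_s(x)/x_2\,ds$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

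The solution is odd-odd, so it vanishes on $\partial Q$. By the maximum principle, $0\le\omega\le1$ on $Q$ at all times. For $4\le k\le N$, let $\lambda_k(t)$ be the strain of $\omega(t)$ at scale $2^{-k}$, and set
\[
M_k(t)=\exp\int_0^t\lambda_k(t')\,dt',\qquad M=M_N .
\]
We have $0\le\lambda_k\le\lambda_N$, and $\lambda_k\le k\log2$ by \eqref{strain}. Hence
\begin{equation}\label{M}
1\le M_k\le M\quad\text{and}\quad M_k\le2^{k/2}\qquad\text{for }0\le t\le\tfrac12 .
\end{equation}

\subsection*{Step 1: the barrier}
Fix $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on the square $[1,\frac{17}{16}]^2\subset D$. For $x\in Q$ and $0\le t\le\frac12$, put
\[
\chi_k(t,x)=\chi(z),\qquad z=\big(2^kM_k^{-1}x_1,\ 2^kM_kx_2\big).
\]
Since $M_k'=\lambda_kM_k$, the chain rule gives
\[
\cL\chi_k=\Big(\frac{u_1}{x_1}-\lambda_k\Big)z_1\partial_1\chi+\Big(\frac{u_2}{x_2}+\lambda_k\Big)z_2\partial_2\chi
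-\nu4^k\big(M_k^{-2}\partial_1^2\chi+M_k^2\partial_2^2\chi\big),
\]
with the derivatives of $\chi$ evaluated at $z$. By \eqref{M}, the viscous term has size at most $C\nu8^k\le C$. On the support of $\chi_k$ we have $z\in[\frac12,2]^2$. So Lemma \ref{lem} applies there with
\[
r=2^{-k},\qquad\alpha=2^{-k-1}M_k^{-1},\qquad\beta=2^{1-k}M_k\le\tfrac12 .
\]
As $\beta/\alpha=4M_k^2\le4M^2$, there is an absolute constant $K\ge1$ such that
\begin{equation}\label{err}
|\cL\chi_k|\le K(1+\log M)\le KM .
\end{equation}

Let $E(t)=K\int_0^tM\,dt'$, and define $\tau$ by $E(\tau)=\frac12$. Since $KM\ge1$, we have $\tau\le\frac12$. Consider
\[
f=\omega-b_k(\chi_k-E).
\]
By \eqref{err}, $\cL f=b_k(KM-\cL\chi_k)\ge0$ on $[0,\tau]\times Q$. At $t=0$ we have $f\ge0$ by hypothesis. On $\partial Q$ we have $\omega=\chi_k=0$, so $f\ge0$ there too. The maximum principle gives $f\ge0$. In particular, for $0\le t\le\tau$,
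\begin{equation}\label{rect}
\omega(t)\ge\frac{b_k}2\quad\text{on the rectangle}\quad
R_k(t)=\Big(2^{-k}M_k\,[1,\tfrac{17}{16}]\Big)\times\Big(2^{-k}M_k^{-1}\,[1,\tfrac{17}{16}]\Big).
\end{equation}

\subsection*{Step 2: the rectangles force $M$ to grow}
Let $t\le\tau$. The rectangle $R_k$ has area $4^{-k}/256$, and its points satisfy
\[
4^{-k}\le y_1y_2\le2\cdot4^{-k},\qquad 2^{-N}\le|y|\le2^{1-k}M_k\le\tfrac12 .
\]
The bounds on $y_1y_2$ show that the rectangles are disjoint. By \eqref{strain}, \eqref{rect} and \eqref{M},
\[
\frac{M'}M=\lambda_N\ge c\sum_{k=4}^Nb_k\int_{R_k}\frac{y_1y_2}{|y|^4}\,dy\ge c\sum_{k=4}^N\frac{b_k}{M_k^4}\ge\frac{cS}{M^4}.
\]
Thus $M(t)^4\ge cSt$ on $[0,\tau]$. Consequently
\[
\frac1{2K}=\int_0^\tau M\,dt\ge cS^{1/4}\tau^{5/4},\qquad\text{that is,}\qquad\tau\le CS^{-1/5}.
\]

\subsection*{Step 3: a thin rectangle forces a large gradient}
Let $t\le\tau$. The bottom side of $R_N$ lies at height $d=2^{-N}/M$ and has length $2^{-N}M/16$. At each of its points $(x_1,d)$, \eqref{rect} and $\omega(t,x_1,0)=0$ give
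\[
\frac{b_N^2}4\le\Big(\int_0^d\partial_2\omega\,dx_2\Big)^2\le d\int_0^d|\partial_2\omega|^2\,dx_2 .
\]
Integrating in $x_1$ yields $\|\nabla\omega(t)\|_{L^2}^2\ge b_N^2M(t)^2/64$. By the Cauchy--Schwarz inequality and Step 2,
\[
\int_0^\tau\|\nabla\omega\|_{L^2}^2\,dt\ge\frac{b_N^2}{64\,\tau}\Big(\int_0^\tau M\,dt\Big)^2=\frac{b_N^2}{256K^2\tau}\ge c\,b_N^2S^{1/5}.
\]
This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:JY}. \qed

\section{Complements}

Nothing in this section is used above.

\begin{corollary}\label{cor}
There is a single $\omega_0\in H^1(\T^2)\cap C(\T^2)$ whose solutions $\omega^\nu$ satisfy, for every $T>0$,
\[
\lim_{\nu\to0}\ \big(\log\tfrac1\nu\big)^{-1/20}\int_0^T\|\nabla\omega^\nu\|_{L^2}^2\,dt=\infty .
\]
\end{corollary}

\begin{proof}
Let $\omega_0=\sum_{k\ge4}b_k\phi_k$, where $b_k=1/j$ if $k=2^j$, and $b_k=k^{-2/3}$ if $k$ is not a power of $2$. Since $\sum b_k^2<\infty$ and the supports are disjoint, the series converges in $H^1$ and uniformly. Given a small $\nu$, let $N=2^j$ be the largest power of $2$ with $\nu\le8^{-N}$. Then $N$ is comparable to $\log\frac1\nu$, and $\sum_{k=4}^Nb_k\ge cN^{1/3}$. Theorem \ref{thm:main} applies, with this $N$, to every partial sum of the series that includes $b_N\phi_N$. For small $\nu$ it bounds the corresponding integrals over $[0,T]$ below by $c(\log N)^{-2}N^{1/15}$, which is much larger than $N^{1/20}$.

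It remains to pass from the partial sums to $\omega_0$ at fixed $\nu$. The difference $w$ of two solutions bounded by $1$ satisfies the energy estimate
\[
\frac{d}{dt}\|w\|_{L^2}^2+\nu\|\nabla w\|_{L^2}^2\le C\nu^{-1}\|w\|_{L^2}^2 .
\]
So the solutions starting from the partial sums converge to $\omega^\nu$ in $L^2(0,T;H^1)$, and the lower bound persists.
\end{proof}

\begin{remark}[A better exponent]\label{rem:exp}
Let $0<\delta\le1$. In \eqref{err} use $1+\log M\le M^\delta/\delta$, and take $E=K\delta^{-1}\int_0^tM^\delta\,dt'$. Step 2 then gives $\tau\le C_\delta S^{-\delta/(4+\delta)}$. H\"older's inequality in Step 3 gives the lower bound $c_\delta b_N^2S^{(2-\delta)/(4+\delta)}$. So every power of $S$ below $\frac12$ is attained.
\end{remark}

\begin{remark}[Other amplitudes]
In \eqref{data}, let $a_k\in[0,1]$ be any sequence with $S_n=\sum_{k=\ell_0}^na_k\to\infty$. By Theorem \ref{thm:main}, the conclusion of Theorem \ref{thm:JY} holds for any continuous monotone $\varphi$ with $\varphi(64^{-n})=S_n^{-1/6}$ for large $n$. One may also replace $\phi_{2n}$ by $S_n^{-\gamma}\phi_{2n}$, as in \cite[Remark 2]{JY}. By Remark \ref{rem:exp}, the integral over $[0,T]$ still grows at least like a positive power of $S_n$ whenever $0\le\gamma<\frac14$.
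\end{remark}

\begin{remark}[The background is irrelevant]\label{rem:sign}
Theorem \ref{thm:JY} holds for every fixed smooth odd-odd $\tilde\omega_0$, of any sign and size. To see this, let constants depend on $\tilde\omega_0$. Write $\omega=\theta+\zeta$, where $\cL\theta=\cL\zeta=0$ and $\zeta(0)=\tilde\omega_0$. Both parts are odd-odd and bounded, and $0\le\theta\le1$ on $Q$.

On $Q$ we have $|\tilde\omega_0|\le A|x|^2$ for some $A$. We also have the usual log-Lipschitz bound $|u|\le C|x|\log(4/|x|)$, since $\omega$ is bounded and $u(t,0)=0$. Hence, if $C_1$ is large, $V=A(4/s)^{C_1t}(|x|^2+s)$ satisfies $\cL V\ge0$ on $Q$ for every $s\in[\nu,1]$. The maximum principle for $V\pm\zeta$ gives
\[
|\zeta(t,x)|\le Cs^{-1/2}(|x|^2+s)\qquad\text{for }x\in Q,\quad t\le1/(2C_1),\quad\nu\le s\le1 .
\]
So $\zeta$ contributes $O(s^{-1/2})$ to $g(s)$ for these $s$, and $O(1)$ to each $\lambda_k$. Lemma \ref{lem} needs only a bound on $|\omega|$, so \eqref{err} remains true when $\lambda_k$ and $M_k$ are computed from $\theta$ alone. Taking $K\ge C_1$, we can then apply Steps 1 and 2 to $\theta$ without change. Finally, the choice $s=|x|^2$ gives $|\zeta|\le C2^{-N/2}$ on $R_N$. Thus $\omega\ge\frac14$ on $R_N$ for large $n$, and Step 3 applies to $\omega$.
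\end{remark}

\end{document}
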